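\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\O{\mathscr{O}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\def\Qbar{\overline{\mathbb{Q}}}
\def\Fbar{\overline{\mathbb{F}}_p}
\def\n{\mathfrak{n}}
\def\an{\mathrm{an}}
\DeclareMathOperator{\Aut}{Aut}
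\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Modular Compactifications of $\mathcal{M}_{g,n}$ Beyond the Stable Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smyth classified the stable modular compactifications of $\M_{g,n}$ by combinatorial data on dual graphs. We remove the stability hypothesis, for all $g$ and $n$. Semistable modular compactifications correspond to the $\{0,1\}$-valued solutions of a finite linear system, whose unknowns are the connected components of certain Weierstrass strata. Arbitrary modular compactifications have a similar description in terms of an enumerative invariant. For integral curves with one smooth marked point, we solve the system in characteristic zero using numerical semigroups. In general, however, the classification is not combinatorial: every number field is the field of definition of a semistable modular compactification.
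\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\emph{Notation: Curves are reduced, connected and complete. Marked points may coincide and may be singular. A point of the normalization $\tilde C$ is distinguished if its image in $C$ is marked or singular. We assume $2g-2+n>0$. The base $S$ is $\Spec\Z$ or the spectrum of an algebraically closed field.}

\subsection{Statement of main results}
Let $\V_{g,n}$ be the closure of $\M_{g,n}$ in the stack of all $n$-pointed curves of arithmetic genus $g$ over $S$. Following Smyth \cite{Sm}, a \emph{modular compactification} of $\M_{g,n}$ is a nonempty open substack $\X\subset\V_{g,n}$ which is proper over $S$. A curve is \emph{prestable} (resp.\ \emph{presemistable}) if each rational component of its normalization carries at least three (resp.\ two) distinguished points. One calls $\X$ \emph{stable} (resp.\ \emph{semistable}) if all its curves have this property.

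Smyth proved that the stable modular compactifications are given by extremal assignments, which are finite combinatorial rules for contracting components of stable curves \cite[Theorem 1.9]{Sm}. This settles genus zero. In higher genus it leaves the following open.

\begin{problem}
Classify the semistable, and then all, modular compactifications of $\M_{g,n}$. Is the answer still combinatorial?
\end{problem}

The known classifications suggest that it is. In genus one, the $m$-stable spaces of \cite{Sm1} were generalized by Bozlee, Kuo and Neff \cite{BKN}, who classified the Gorenstein compactifications with distinct smooth markings by sets of partitions. Blankers and Bozlee \cite{BB} allowed the markings to collide, and also treated nodal curves with smooth markings in every genus. Battistella, Di Lorenzo and Pernice \cite{BDP} extended \cite{BKN} to good moduli spaces. In higher genus, non-stable examples were constructed by Polishchuk \cite{Po} and Battistella \cite{Ba}. Gori, Modin and Pernice \cite{GMP} propose to classify compactifications with type $A$ singularities combinatorially, by moment measures. We know of no earlier classification of the semistable compactifications for $g\geq2$.

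The invariant which takes over from the dual graph is the following. We regard sections of $\omega_C$ as meromorphic differentials on $\tilde C$.

\begin{definition}[Weierstrass datum]
Let $C$ be a pointed curve over an algebraically closed field, and let $Q\subset\tilde C$ be the set of distinguished points. The \emph{Weierstrass datum} of $C$ consists of the following, up to relabelling.
\begin{enumerate}
\item The dual graph: the components of $\tilde C$ and their genera, the component containing each $q\in Q$, the fibers of $Q\to C$, and the fiber lying over each marked point.
\item The function $\rho_C:\Z^Q\to\Z$ given by
\[
\rho_C(a):=\dim\{\omega\in H^0(C,\omega_C)\mid \ord_q\omega\geq a_q\text{ for all }q\in Q\}.
\]
\end{enumerate}
\end{definition}

Let $\F\subset\V_{g,n}$ be the open substack of curves with finite automorphism group, and let $\F^{ss}\subset\F$ be its presemistable locus. A \emph{Weierstrass type} is a connected component of the locus in $\F^{ss}$ with a given Weierstrass datum.

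For curves which need not be presemistable we use a positive integer $\deg C$, defined in Section \ref{S:Degree}. It is the degree of the family of embedded copies of $C$ in a fixed Hilbert scheme. A \emph{degree type} is a connected component of a level set of $\deg$ in $\F$.

\begin{definition}[Additive assignment]
Let $\E$ be either $\F^{ss}$, divided into Weierstrass types, or $\F$, divided into degree types. Write $\tau\leadsto\tau_1+\cdots+\tau_m$ if some curve of type $\tau$ over a discretely valued field has exactly $m\geq0$ limits in $\E$, and their special fibers have types $\tau_1,\ldots,\tau_m$. An \emph{additive assignment} on $\E$ is a function $\mu$ from types to $\{0,1\}$ such that
\begin{enumerate}
\item $\mu$ is not identically zero;
\item $\mu(\tau)=\mu(\tau_1)+\cdots+\mu(\tau_m)$ whenever $\tau\leadsto\tau_1+\cdots+\tau_m$.
\end{enumerate}
We let $\X(\mu)$ be the union of the types with $\mu(\tau)=1$.
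\end{definition}

\begin{theorem}[Classification]\label{T:Main}
For each $g$ and $n$, there are finitely many types of either kind and finitely many relations $\tau\leadsto\tau_1+\cdots+\tau_m$. The rule $\mu\mapsto\X(\mu)$ gives bijections
\begin{enumerate}
\item from additive assignments on $\F^{ss}$ to semistable modular compactifications of $\M_{g,n}$;
\item from additive assignments on $\F$ to all modular compactifications of $\M_{g,n}$.
\end{enumerate}
\end{theorem}

Unlike dual graphs, types are geometric objects, since they are connected components of strata. One would prefer membership in $\X$ to depend on discrete invariants alone. Our second theorem shows that this is impossible.

\begin{theorem}[The classification is not combinatorial]\label{T:Arithmetic}
\hfill
\begin{enumerate}
\item For every number field $F\subset\Qbar$, there exist $g,n$ and a semistable modular compactification of $\M_{g,n}$ over $\Qbar$ whose stabilizer in $\Gal(\Qbar/\Q)$ is exactly $\Gal(\Qbar/F)$.
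\item For every prime $p\geq5$, there exist $g,n$, a semistable modular compactification $\X$ of $\M_{g,n}$ over $\Spec\Z$, and curves $C,C'\in\F^{ss}(\Fbar)$ with the same Weierstrass datum, such that $C\in\X$ and $C'\notin\X$. Moreover, there is a semistable modular compactification $\X'\neq\X$ which agrees with $\X$ over $\Z[1/p]$.
\end{enumerate}
\end{theorem}

By (1), $\Gal(\Qbar/\Q)$ acts faithfully on the set of all modular compactifications over $\Qbar$. They therefore cannot be described by invariants that take the same value on conjugate curves, such as dual graphs, value semigroups, matroids or moment polytopes. By (2), connected components are needed in Theorem \ref{T:Main}(1) even over Smyth's base $\Spec\Z$.

\subsection{Consequences of main results}
A stable compactification which admits one smoothable singularity admits all those with the same genus and number of branches \cite[Corollary 1.14]{Sm}. The first part of the following corollary is the semistable substitute.

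\begin{corollary}
\hfill
\begin{enumerate}
\item If a connected family in $\F^{ss}$ has constant Weierstrass datum, then a semistable modular compactification contains all its members or none.
\item Each $\M_{g,n}$ has finitely many modular compactifications.
\end{enumerate}
\end{corollary}

Zhang \cite{Zh} has proved a general finiteness theorem for universally closed open substacks. The stack $\V_{g,n}$ is not quasi-compact, and in (2) we add to his result only the boundedness of $\F$ (Lemma \ref{L:Bounded}).

In one case we solve the additivity equations in every genus. Work in characteristic zero with $g\geq1$, and let $(C,p_1)\in\V_{g,1}$ be an integral curve with $p_1$ smooth. Let $H^+(C)$ be the Weierstrass semigroup of $p_1$. If $C$ is rational with a single singular point, and this point is unibranch, let $H^-(C)$ be its value semigroup. Otherwise put $H^-(C)=\infty$.

Let $\HH_g$ be the finite set of numerical semigroups of genus $g$ whose monomial curve is smoothable. Give it the partial order generated by the relations $H^+(C)\leq H^-(C)$ for $H^-(C)\neq\infty$.

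\begin{theorem}\label{T:Semigroups}
Over an algebraically closed field of characteristic zero, the modular compactifications of $\M_{g,1}$ by integral curves with smooth marked point correspond bijectively to the nonempty downward closed subsets $\D\subset\HH_g$, by
\[
\X_\D:=\{C\mid H^+(C)\in\D,\ H^-(C)\notin\D\}.
\]
\end{theorem}

Only $\D=\HH_g$ gives a stable compactification, namely that of \cite[Example 1.12]{Sm}. The smallest $\D$ gives one constructed in \cite{Po}.

\begin{remark}
We do not list the types or the relations for general $g$ and $n$. The examples in Theorem \ref{T:Arithmetic} have very large $g$ and $n$, and we do not know whether such examples exist with $n=0$.
\end{remark}

\subsection{Outline of proof}
In Section \ref{S:Preliminaries} we describe the limits of a curve by finite subsets of a Berkovich curve. We also prove that $\F$ is bounded and that $\deg$ is superadditive over limits. The degree is modelled on the predegree of a plane curve \cite{AF}.

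Section \ref{S:Classification} proves Theorem \ref{T:Main}. The main point is Proposition \ref{P:Constant}. If a family has constant Weierstrass datum, then any other presemistable limit has a graded space of differentials, and hence carries an action of $\Gm$. Additive assignments are an analogue of the moment measures of Bia\l ynicki-Birula and Sommese \cite{BS2}, which classify proper torus quotients of smooth projective varieties by a theorem of Heinloth and Zhang \cite{HZ}.

In Section \ref{S:Ample} we consider curves whose marked divisor is ample. Using the Krichever map as in \cite{Po}, we attach a polyhedron to each of them. Degenerations then give subdivisions of these polyhedra, as they do for torus orbits \cite{Ka}. This yields Theorem \ref{T:Semigroups}. It also shows that at a wall one may choose a side separately on each connected component of a space of graded singularities, as for the $\Gm$-quotients of \cite{BS1}.

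Section \ref{S:Construction} proves Theorem \ref{T:Arithmetic} by constructing isolated graded singularities over any number field. Encoding equations by point configurations goes back to von Staudt and Mn\"ev. See \cite{Va,EV} for its use in moduli theory, and \cite{Er} for graded curve singularities. The additional difficulty here is that the singularity must be smoothable. We impose each incidence by auxiliary branches which can be slid away from the singular point.

\subsection{Notation}
We write $\Delta=\Spec R$, where $R$ is a complete discrete valuation ring over $S$ with algebraically closed residue field, fraction field $K$, uniformizer $\pi$ and valuation $v$. We pass freely to finite extensions of $K$.

A \emph{limit} of $C_K\in\V_{g,n}(K)$ is an extension to a family of pointed curves $\C$ over a finite extension of $R$. Its special fiber is $C_0$. Two limits are identified if the identity of $C_K$ extends to an isomorphism after a further extension. By the valuative criterion \cite[Chapter 7]{LMB}, a quasi-compact open substack $\X\subset\V_{g,n}$ is proper if and only if every $C_K\in\X(K)$ has exactly one limit in $\X$. Every specialization of points of $\V_{g,n}$ is realized over some $\Delta$.

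The \emph{genus} of a singularity with $m$ branches is $\delta-m+1$. Numbered references to \cite{Sm} follow the arXiv version.

\section{Preliminaries on limits}\label{S:Preliminaries}

\subsection{Vertex sets}
Let $C_K\in\V_{g,n}(K)$. After extending $K$, its normalization $Y$ is a disjoint union of smooth geometrically connected curves, and its set $Q$ of distinguished points lies in $Y(K)$. Let $Y^\an$ be the Berkovich analytification over the completed algebraic closure of $K$.

We use the following standard facts \cite{BL,BPR}. If $\Y$ is a proper flat model of $Y$ with reduced special fiber, the components of $\Y_0$ correspond to a finite set $\Sigma\subset Y^\an$ of type 2 points, the \emph{vertices}. This set determines $\Y$. The formal fibers of the closed points of $\Y_0$ are the connected components of $Y^\an\setminus\Sigma$, and a point is smooth if and only if its formal fiber is an open disc. Every finite set of type 2 points meeting each component of $Y$ occurs: take a semistable model with more vertices and contract \cite[Proposition 2.6]{Sm}.

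\begin{lemma}\label{L:Vertices}
Let $\C$ be a limit of $C_K$, with normalization $\nu:\Y\to\C$.
\begin{enumerate}
\item $\Y_0$ is reduced and birational to $C_0$. Sending $\C$ to the vertex set of $\Y$ is a bijection from limits of $C_K$ to finite sets of type 2 points meeting each component of $Y$.
\item A closed point $y\in\Y_0$ maps to a smooth point of $C_0$ if and only if its formal fiber is an open disc containing no point over the singular locus of $C_K$. In that case $\nu$ is an isomorphism near $\nu(y)$.
\item If an open disc $U\subset Y^\an$ contains a vertex, then $\tilde C_0$ has a rational component with at most $1+|U\cap Q|$ distinguished points.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $\C$ is Cohen--Macaulay, and it is smooth over $\Delta$ at the generic points of $C_0$. So $\Y_0$ is generically isomorphic to $C_0$. It is reduced because $\Y$ is normal.

The conductor $\mathscr{H}om(\nu_*\O_\Y,\O_\C)$ has depth two at closed points. Its zero set in $\Y$ therefore has no isolated points, and is the closure of the points over the singular locus of $C_K$. This gives (2).

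If two limits have the same $\Y$, the image of $\Y$ in their product is finite over each of them, and maps isomorphically to each outside finitely many closed points. Both limits satisfy $S_2$, so these maps are isomorphisms.

Conversely, suppose $\Y$ is given. Let $Z_K\subset C_K$ and $\tilde Z_K\subset Y$ be the conductor subschemes. Let $\tilde Z$ be the closure of $\tilde Z_K$ in $\Y$, and put $\O_Z:=\O_{\tilde Z}\cap\O_{Z_K}$. Pinching $\Y$ along $\tilde Z\to Z$ \cite{Fe} gives a proper flat model $\C$ of $C_K$. The sheaf $\nu_*\O_\Y/\O_\C=\O_{\tilde Z}/\O_Z$ is flat over $R$. Hence $\O_{C_0}$ injects into $\nu_*\O_{\Y_0}$, and $C_0$ is reduced. This proves (1).

For (3), choose a vertex in $U$ whose closed disc is minimal. The residue classes of this closed disc contain no vertex. They are the formal fibers of all but one of the points of the corresponding $\P^1$. Now apply (2).
\end{proof}

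\subsection{Curves with finite automorphism group}

\begin{lemma}\label{L:Descent}
An automorphism of $\tilde C$ which fixes every distinguished point descends to $C$ if and only if it preserves $H^0(C,\omega_C)$.
\end{lemma}

\begin{proof}
It descends to the seminormalization $C^{sn}$. Since $C^{sn}$ is connected, $H^0(\O_{C^{sn}}/\O_C)$ injects into $H^1(\O_C)=H^0(\omega_C)^\vee$. So a germ $f$ of $\O_{C^{sn}}$ at a point lies in $\O_C$ if and only if $\sum_q\operatorname{Res}_q(f\omega)=0$ for every $\omega\in H^0(\omega_C)$, where $q$ runs over the branches at that point. This proves sufficiency, and necessity is clear.
\end{proof}

Since $2g-2+n>0$, the automorphisms of $\tilde C$ which fix the distinguished points form an affine group. Thus $\Aut(C)$ is finite as soon as it is proper, and every modular compactification lies in $\F$. The locus $\F$ is open by semicontinuity of $\dim\Aut(C)$.

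\begin{lemma}\label{L:Bounded}
A curve in $\F$ has at most $7g+2n$ components. Hence $\F$ is of finite type over $S$.
\end{lemma}

\begin{proof}
Consider a singularity of genus $h$ over a field $k$. Its completed maximal ideal $\mathfrak m$ has codimension $h$ in $\tilde{\mathfrak m}:=\bigoplus t_ik[[t_i]]$. Let $c_i$ be the least integer with $t_i^{c_i}k[[t_i]]\subset\mathfrak m$. We claim that $c_i\geq3$ for at most $2h$ branches.

Choose a linear functional $\varphi$ on $\tilde{\mathfrak m}/\mathfrak m$ with $\varphi(t_i^{c_i-1})\neq0$ for all such $i$. The bilinear form $\varphi(ff')$ on $\tilde{\mathfrak m}$ is an orthogonal sum over the branches, and it is nonzero on each branch with $c_i\geq3$. It vanishes on $\mathfrak m\times\mathfrak m$, so its rank is at most $2h$. This proves the claim.

Now let $C\in\F$ be singular. Form the bipartite graph whose vertices are the components and the singular points, and whose edges are the branches. Then $g=\gamma+h+b$, where $\gamma$ is the sum of the geometric genera of the components, $h$ is now the sum of the genera of the singularities, and $b$ is the first Betti number of the graph.

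Call a component \emph{plain} if it is rational and contains no marked point which is smooth on $C$. At most $\gamma+n$ components are not plain. The branch of a plain component of valence one has $c_i\geq3$, since otherwise the maps $t_i\mapsto t_i/(1+at_i)$ descend to $C$. So there are at most $2h$ such components. A plain component of valence two meets a singularity of positive genus, since otherwise the maps $t_i\mapsto at_i$ descend.

There are at most $h$ unibranch singular points, so the graph has at most $\gamma+n+3h$ leaves. Hence the sum $E$ of $(\text{valence}-2)$ over all vertices of valence at least three satisfies $E\leq\gamma+n+3h+2b$. There are at most $h$ singularities of positive genus, so at most $E+2h$ plain components have valence at least two. The number of components is therefore at most
\[
(\gamma+n)+2h+(E+2h)\leq7g+2n.
\]
The last assertion follows from \cite[Corollary B.3]{Sm}.
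\end{proof}

\subsection{The degree of a curve}\label{S:Degree}
Every curve has very ample nonspecial line bundles of all large degrees, and having one of a given degree is an open condition. By Lemma \ref{L:Bounded} we may fix a degree $d$ which works for all of $\F$.

Let $H$ be the scheme of pointed curves of $\F$ embedded in $\P^{d-g}$ by a complete nonspecial linear series of degree $d$. It is locally closed in $\mathrm{Hilb}\times(\P^{d-g})^n$, and we fix an immersion $H\subset\P^M$. Line bundles on curves are unobstructed, and sections of nonspecial bundles lift. So $H\to\F$ is smooth and surjective, of relative dimension $e=g+\dim\mathrm{PGL}_{d-g+1}$.

For a geometric point $C\in\F(k)$, the fiber $H_C$ is quasi-finite over $\P^M_k$, because $\Aut(C)$ is finite. We define $\deg C$ to be the maximum, over linear subspaces $\Lambda\subset\P^M_k$ of codimension $e$, of the total length of the isolated points of $H_C\times_{\P^M}\Lambda$. It is positive.

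\begin{lemma}\label{L:Degree}
The function $\deg$ is bounded and lower semicontinuous on $\F$. If $\C^1,\ldots,\C^m$ are distinct limits of $C_K$ in $\F$, then
\[
\deg C_K\geq\deg C^1_0+\cdots+\deg C^m_0.
\]
\end{lemma}

\begin{proof}
Let $\mathrm{Gr}$ be the Grassmannian of the subspaces $\Lambda$. Let $Z$ be the open subset of the incidence scheme in $H\times\mathrm{Gr}$ on which the map to $\F\times\mathrm{Gr}$ is quasi-finite. This map is separated and of finite type. It is flat on $Z$, since $Z$ is cut out by $e$ equations in a smooth family of dimension $e$.

Over a henselian local base, a separated quasi-finite flat scheme is the disjoint union of a finite flat part and a part with empty closed fiber. So the length of the fibers of $Z$ is bounded and lower semicontinuous. The projection $\F\times\mathrm{Gr}\to\F$ is open, so the same holds for $\deg$. Moreover the maximum defining $\deg C$ is attained for general $\Lambda$.

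Choose $\Lambda\in\mathrm{Gr}(R)$ whose reduction attains this maximum for every $C_0^j$. The pullbacks of $Z$ along the maps $(\C^j,\Lambda)$ have a common generic fiber, of length at most $\deg C_K$. Their finite parts have ranks $\deg C_0^j$. A generic point common to two finite parts would give an embedding of $C_K$ which extends to both limits. Both limits would then be the closure of the embedded curve, and so would coincide. Thus the finite parts are disjoint in the generic fiber.
\end{proof}

\section{Classification of modular compactifications}\label{S:Classification}

\subsection{Families with constant Weierstrass datum}

\begin{lemma}\label{L:Constructible}
There are finitely many Weierstrass types, each is constructible, and $\F^{ss}$ is open in $\F$.
\end{lemma}

\begin{proof}
Consider a family over an integral noetherian base. After a dominant base change of finite type, it has a smooth simultaneous normalization on which the distinguished points form disjoint sections, and the dual graph is constant. On each component, the orders at these sections of the nonzero restrictions of sections of $\omega_C$ are uniformly bounded. So $\rho_C$ is determined by the ranks of finitely many maps of vector bundles, and is generically constant. Noetherian induction and Lemma \ref{L:Bounded} give the first two claims, and show that $\F^{ss}$ is constructible.

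Suppose $C_K$ is not presemistable. Then $Y$ has a rational component containing at most one point of $Q$. For any limit, the vertices on this component lie in an open disc disjoint from $Q$. By Lemma \ref{L:Vertices}(3), $C_0$ is not presemistable. So $\F^{ss}$ is stable under generization.
\end{proof}

\begin{proposition}\label{P:Constant}
Let $\C$ be a limit of $C_K$ whose geometric fibers have the same Weierstrass datum. If $\C'\neq\C$ is another limit and $C_0'$ is presemistable, then $\Gm$ acts nontrivially on $C'_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the family $\C$.} The curves $\Y_0$ and $Y$ have the same number of components and the same sum of geometric genera. Hence $\Y$ is smooth over $\Delta$, and $\Y_0=\tilde C_0$. By Lemma \ref{L:Vertices}(2), reduction maps $Q$ onto the set of distinguished points of $\tilde C_0$. The two sets have the same size, so reduction is a bijection.

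Put $L:=H^0(\C,\omega_{\C/\Delta})$, so that $L/\pi L=H^0(\omega_{C_0})$. For $a\in\Z^Q$, the forms with $\ord_q\geq a_q$ for all $q$ make up a saturated submodule $L(a)\subset L$. Its reduction lies in the corresponding subspace $\bar L(a)\subset H^0(\omega_{C_0})$. Thus $\rho_{C_K}\leq\rho_{C_0}$. These functions agree up to a permutation of $Q$, so they have the same sum over every cube $[-c,c]^Q$. Therefore they are equal, and
\begin{equation}\label{E:Reduction}
L(a)/\pi L(a)=\bar L(a)\qquad\text{for all }a\in\Z^Q.
\end{equation}

\emph{Step 2: the vertices of $\C'$.} Call the vertices of $\Y$ \emph{central}. For $q\in Q$, let $z_q$ be a local equation of the corresponding section of $\Y$. For rational $r>0$, let $x(q,r)$ be the type 2 point of the disc $v(z_q)\geq r$ about $q$.

Any type 2 point which is neither central nor of the form $x(q,r)$ lies in an open disc disjoint from $Q$. By Lemma \ref{L:Vertices}(3), it is not a vertex of $\C'$. After extending $K$ and renaming the uniformizer, we may assume that each non-central vertex of $\C'$ is $x(q,r)$ with $r$ an integer. There is at least one non-central vertex, by Lemma \ref{L:Vertices}(1).

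The component of $\tilde C_0'$ given by $x(q,r)$ is a $\P^1$ with coordinate $\zeta=z_q/\pi^r$. By Lemma \ref{L:Vertices}(2), its distinguished points lie in $\{0,\infty\}$. Let $\lambda\in\Gm$ act on it by $\zeta\mapsto\lambda^r\zeta$, and let $\Gm$ act trivially on the central components. By Lemma \ref{L:Descent}, it suffices to find a basis of $H^0(\omega_{C_0'})$ consisting of eigenvectors.

\emph{Step 3: differentials.} Expand $\omega\in L$ at $q$ as $\sum_jc_{q,j}z_q^j\,dz_q/z_q$, with $c_{q,j}\in R$. For $s\in\Z$, let $L_s\subset L$ be the submodule defined by these conditions:
\begin{itemize}
\item $c_{q,j}=0$ whenever $x(q,r)$ is a vertex of $\C'$ and $jr<s$;
\item if $s>0$, then $\omega$ vanishes on each component of $Y$ whose central vertex is a vertex of $\C'$.
\end{itemize}
Define $\bar L_s\subset H^0(\omega_{C_0})$ in the same way. Each $L_s$ has the form $L(a)$, so \eqref{E:Reduction} gives $L_s/\pi L_s=\bar L_s$. We have $L_s=L$ for $s\ll0$. We have $L_s=0$ for $s\gg0$, because each component of $Y$ contains a vertex of $\C'$.

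Let $\omega\in L_s$. At the generic point of the component $x(q,r)$, the sheaf $\omega_{\C'/\Delta}$ is generated by $d\zeta/\zeta$, and
\[
\pi^{-s}\omega=\sum_jc_{q,j}\pi^{jr-s}\zeta^j\,d\zeta/\zeta.
\]
This form is regular there. Its reduction is $\bar c_{q,s/r}\,\zeta^{s/r}d\zeta/\zeta$ if $r$ divides $s$, and is zero otherwise. Along a central component of $C_0'$ it is also regular, with reduction $\bar\omega$ if $s=0$ and zero otherwise.

Since $\omega_{\C'/\Delta}$ satisfies $S_2$, the form $\pi^{-s}\omega$ is a global section of it. By the formulas above, its restriction to $C_0'$ has weight $s$, and vanishes only if $\bar\omega\in\bar L_{s+1}$. So $\bar L_s/\bar L_{s+1}$ injects into the space of sections of $\omega_{C'_0}$ of weight $s$. The dimensions of these quotients add up to $g$, which gives the required basis.
\end{proof}

\subsection{Proof of Theorem \ref{T:Main}}
Let $\E$ be $\F^{ss}$ or $\F$. By Lemmas \ref{L:Degree} and \ref{L:Constructible}, it is open in $\V_{g,n}$ and is divided into finitely many constructible types. By Lemma \ref{L:Degree}, the number of limits in $\E$ of a curve is bounded, so there are finitely many relations. In both cases the following holds:
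\begin{itemize}
\item[$(*)$] If the two fibers of $\C\to\Delta$ have the same type, then $\C$ is the only limit of $C_K$ in $\E$.
\end{itemize}
For $\F^{ss}$ this is Proposition \ref{P:Constant}. For $\F$ it follows from Lemma \ref{L:Degree}, since degrees are positive.

Let $\mu$ be an additive assignment. Then $\X(\mu)$ is nonempty and constructible. Additivity gives $\mu(C_K)\geq\mu(C_0)$ for every family in $\E$, so $\X(\mu)$ is open. It also shows that each $C_K\in\X(\mu)$ has exactly one limit in $\X(\mu)$. So $\X(\mu)$ is a modular compactification.

Conversely, let $\X\subset\E$ be a modular compactification, and let $\tau$ be a type. Suppose that $C_K\in\X\cap\tau$ specializes to $C_0\in\tau$. By properness $C_K$ has a limit in $\X$, and by $(*)$ this is the given one. Thus the constructible set $\X\cap\tau$ is closed in $\tau$. It is also open in $\tau$, and $\tau$ is connected. Hence $\X$ is a union of types.

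Let $\mu$ be the indicator function of $\X$. A curve in $\X$ has exactly one limit in $\X$. A curve outside $\X$ has none, since $\X$ is open. So $\mu$ is additive and $\X=\X(\mu)$. \qed

\section{Curves with ample marked divisor}\label{S:Ample}
Assume $g,n\geq1$. Let $\A\subset\V_{g,n}$ be the open substack where the marked points $p_i$ are smooth and distinct, and every component contains one of them. Every curve in $\A$ is presemistable.

\subsection{The polyhedron of a curve}
Let $C\in\A(k)$ be a geometric point. Call $i$ \emph{free} if the component of $\tilde C$ through $p_i$ is rational with exactly two distinguished points. For $i$ free, let $z_i$ be a coordinate on that component with its zero at $p_i$ and its pole at the other distinguished point. For the remaining $i$, let $z_i$ be any local parameter at $p_i$.

Put $t_i:=1/z_i$ and $\n:=\bigoplus_it_ik[t_i]$. Regarding elements of $\n$ as polar parts gives a map $\n\to H^1(C,\O_C)$, which is surjective because $\sum p_i$ is ample. Its kernel $N(C)$ consists of the polar parts of the regular functions on $C\setminus\{p_1,\ldots,p_n\}$. Equivalently, $N(C)$ is the annihilator of $H^0(\omega_C)$ under the residue pairing.

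For a set $I$ of $g$ monomials $t_i^j$, let $P_I$ be the determinant of their images in $H^1(\O_C)$. These are the Pl\"ucker coordinates of $N(C)$. Call $I$ a \emph{basis} if $P_I\neq0$. With $e_i$ the standard basis of $\R^n$, put $w(I):=\sum_{t_i^j\in I}je_i$ and
\[
\Pi(C):=\conv\{w(I)\mid P_I\neq0\}+\sum_{i\text{ not free}}\R_{\geq0}\,e_i.
\]

If $i$ is free, then $t_i^j\in N(C)$ for $j\gg0$. So $\Pi(C)$ is a rational polyhedron, by Dickson's lemma. A change of parameter at $p_i$ rescales $t_i^j$ and, if $i$ is not free, adds lower powers of $t_i$. Hence $\Pi(C)$ does not depend on the parameters.

By Lemma \ref{L:Descent}, $\Aut(C)$ has the same dimension as the stabilizer of $N(C)$ in the torus which rescales the free coordinates. This dimension is $n-\dim\Pi(C)$. So $C\in\F$ if and only if $\dim\Pi(C)=n$.

Now let $C_K\in\A(K)$. If $i$ is not free, the component of $Y$ through $p_i$, marked by its points of $Q$, has a stable model. We take $z_i$ to be a local equation of the section $p_i$ on that model. Define
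\[
\Omega:=\{r\in\R^n\mid r_i\geq0\text{ for $i$ not free}\},\qquad
\Phi(r):=\min_I\big(v(P_I)+r\cdot w(I)\big)\quad(r\in\Omega).
\]

\begin{lemma}\label{L:Subdivision}
The limits of $C_K$ in $\A$ are indexed by the points $r\in\Omega\cap\Q^n$. The Pl\"ucker coordinates of the special fiber $C(r)$ are the reductions of
\begin{equation}\label{E:Plucker}
\pi^{r\cdot w(I)-\Phi(r)}P_I,
\end{equation}
and $\Pi(C(r))\subset\Pi(C_K)$. If $C_K\in\F$, then $r\mapsto\Pi(C(r))$ is a bijection from the limits in $\A\cap\F$ to the $n$-dimensional cells of a polyhedral subdivision of $\Pi(C_K)$. If the cells of $r$ and $r'$ share a facet, then $r-r'$ is normal to it.
\end{lemma}

\begin{proof}
For a limit in $\A$, the formal fiber containing $p_i$ is an open disc with no other point of $Q$, by Lemma \ref{L:Vertices}(2). If $i$ is not free, this disc contains no vertex of the stable model, by Lemma \ref{L:Vertices}(3). So the discs have the form $v(z_i)>r_i$ with $r\in\Omega\cap\Q^n$. Every component is marked, so the vertices are the boundary points of these discs. Conversely, for any such $r$ the boundary points define a limit in $\A$, by Lemma \ref{L:Vertices}(1) and (2).

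If $i$ is free on $C_K$ or $r_i>0$, then $i$ is free on $C(r)$, with coordinate $z_i/\pi^{r_i}$. Otherwise the boundary point is a vertex of the stable model, and we claim that $i$ is not free on $C(r)$. If it were, this vertex would have genus zero, and all but two directions from it would be open discs disjoint from $Q$. These discs contain no vertex of the stable model, which contradicts stability.

The module $H^1(\C,\O_\C)$ is free, commutes with base change, and is generated by the classes of the $(\pi^{r_i}t_i)^j$. This gives \eqref{E:Plucker}. The case $r=0$ shows that the $v(P_I)$ are bounded below. So by Dickson's lemma $\Phi$ is a minimum of finitely many affine functions on $\Omega$.

We have shown that $\Pi(C(r))$ is the convex hull of the $w(I)$ for which $I$ attains the minimum at $r$, plus the cone spanned by the $e_i$ with $i$ not free on $C_K$ and $r_i=0$. This is the superdifferential of the concave function $\Phi$ at $r$:
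\[
\Pi(C(r))=\{\theta\in\R^n\mid r\text{ maximizes }r'\mapsto\Phi(r')-\theta\cdot r'\text{ on }\Omega\}.
\]
The Legendre transform of $\Phi$ has domain $\Pi(C_K)$. The remaining assertions are Legendre duality for polyhedral functions.
\end{proof}

\subsection{Proof of Theorem \ref{T:Semigroups}}
Let $n=1$, so that $\A$ consists of the integral curves with smooth marked point. We identify $t^j$ with $j$. The gaps of $H^+(C)$ form the unique basis of least weight. The marked point is free exactly when $H^-(C)\neq\infty$, and then the gaps of $H^-(C)$ form the unique basis of greatest weight. In particular, the relation $\leq$ is antisymmetric.

For the constant family with fiber $C$, the limit at $r=1$ is the monomial curve of $H^+(C)$. In the free case, the limit at $r=-1$ is the monomial curve of $H^-(C)$. Hence these semigroups lie in $\HH_g$.

For $H\in\HH_g$, let $M_H$ be the monomial curve of $H$ marked at $t=1$. In characteristic zero, a general point of an integral curve has the semigroup $H_0$ with gaps $1,\ldots,g$. Using the action of $\Gm$, we get $H^+(M_H)=H_0$ and $H^-(M_H)=H$. So $H_0$ is the least element of $\HH_g$.

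Given $\D$, the indicator function of $\X_\D$ is $\mu=1_\D(H^+)-1_\D(H^-)$, which depends only on the Weierstrass datum. Let $r_1<\cdots<r_m$ index the limits in $\A\cap\F$ of a curve $C_K\in\A\cap\F$. On each interval of $\Omega\setminus\{r_1,\ldots,r_m\}$, a single basis attains the minimum $\Phi$. It is also a basis at the ends of the interval, of least weight at the left end and of greatest weight at the right end. Hence
\[
H^-(C(r_1))=H^-(C_K),\quad H^+(C(r_j))=H^-(C(r_{j+1})),\quad H^+(C(r_m))=H^+(C_K).
\]
The sum $\sum_j\mu(C(r_j))$ therefore telescopes to $\mu(C_K)$. As in the proof of Theorem \ref{T:Main}, $\X_\D$ is a modular compactification. It determines $\D$, because $M_H\in\X_\D$ if and only if $H\notin\D$.

Conversely, let $\mu$ be the indicator function of a modular compactification contained in $\A$. Put $\epsilon(H):=\mu(M_H)$ and $\epsilon(\infty):=1$. For $C\in\A$, let $C^\circ$ be the same curve marked at its generic point. We claim that
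\[
\mu(C^\circ)=\epsilon(H^-(C)),\qquad \mu(C^\circ)=\mu(C)+\epsilon(H^+(C)).
\]

If $H^-(C)=\infty$, then $C^\circ$ is a limit of the generic point of $\M_{g,1}$ and has the same polyhedron. By Lemma \ref{L:Subdivision} it is the only limit in $\A\cap\F$, so $\mu(C^\circ)=1$. Otherwise, realize $C^\circ$ by marking the point $t=\pi$. Then $M_{H^-(C)}$ is a limit with the same polyhedron. This proves the first formula.

For the second, realize $C^\circ$ by marking the point $z=\pi$. Both $C$ and $M_{H^+(C)}$ are limits, and their polyhedra together cover $\Pi(C^\circ)$. So no other limit lies in $\A\cap\F$, and the formula follows.

Thus $\mu=\epsilon(H^-)-\epsilon(H^+)$. Since $\mu\geq0$, the set $\D:=\epsilon^{-1}(0)$ is downward closed. It is nonempty since $\mu\neq0$, and $\mu$ is the indicator function of $\X_\D$. \qed

\subsection{Crossing a wall one component at a time}
Fix $u\in\Z^n_{>0}$ and an integer $D$, and grade $\n$ by $\deg t_i=u_i$. Fix a point $\theta$ of the hyperplane $u\cdot w=D$ which lies on no other rational affine hyperplane.

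Let $W$ be the projective $S$-scheme of graded subalgebras $N\subset\n$ of corank $g$ such that $\sum_dd\cdot\operatorname{rank}(\n_d/N_d)=D$. It is a graded version of Ishii's territory \cite{Is}. It has Pl\"ucker coordinates $P_I$ with $u\cdot w(I)=D$, and $T:=\Gm^n$ acts on it by rescaling the $t_i$. Let $W^\theta\subset W$ be the open subscheme on which the \emph{weight polytope} $\conv\{w(I)\mid P_I\neq0\}$ contains $\theta$.

Let $C\in\A\cap\F$ satisfy $\theta\in\Pi(C)$. Then either $\theta$ is interior to $\Pi(C)$, or it is interior to a facet contained in $u\cdot w=D$. In the second case we say that $C$ lies \emph{above} or \emph{below} $\theta$, according as $u\cdot w\geq D$ or $u\cdot w\leq D$ on $\Pi(C)$.

If $C$ lies above $\theta$, let $\gr C$ be the span of the highest homogeneous parts of the elements of $N(C)$. This is a subalgebra, since leading terms of functions multiply.

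If $C$ lies below $\theta$, then every index is free. So $C$ has a single singular point, and $C\setminus\{p_1,\ldots,p_n\}=\Spec(k\oplus N(C))$. Let $\gr C$ be the span of the lowest homogeneous parts of the elements of $N(C)$, which is again a subalgebra.

In both cases the Pl\"ucker coordinates of $\gr C$ are the $P_I$ with $u\cdot w(I)=D$. So $\gr C$ is a point of $W^\theta$, well defined up to $T$.

\begin{proposition}\label{P:Wall}
Let $O\subset W^\theta$ be open, closed and $T$-stable. Let $\X_O$ be the set of curves $C\in\A\cap\F$ which satisfy one of the following:
\begin{enumerate}
\item $\theta$ is interior to $\Pi(C)$;
\item $C$ lies above $\theta$ and $\gr C\notin O$;
\item $C$ lies below $\theta$ and $\gr C\in O$.
\end{enumerate}
If $\X_O$ is nonempty, it is a semistable modular compactification.
\end{proposition}

\begin{proof}
Take a family over an integral noetherian base. After a dominant base change of finite type, the set of free indices is constant and the $z_i$ can be chosen in the family. We may also assume that finitely many $P_I$ giving the vertices of the generic polyhedron are invertible. Then $\Pi$ is constant, and $\gr$ is a morphism if it is defined. So $\X_O$ is constructible.

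Suppose that $C(r)\in\F$ is a limit of $C_K$ with $\theta\in\Pi(C(r))$, and that $\theta$ is not interior to $\Pi(C_K)$. Since $\Pi(C(r))\subset\Pi(C_K)$, the two curves lie on the same side of $\theta$. The coordinates \eqref{E:Plucker} with $u\cdot w(I)=D$ define a map $\Delta\to W^\theta$ which joins $\gr C_K$ to $\gr C(r)$. Hence in this situation
\begin{equation}\label{E:SameSide}
C_K\in\X_O\iff C(r)\in\X_O.
\end{equation}
It follows that $\X_O$ is stable under generization, and so is open.

Now let $C_K\in\X_O$, and consider the subdivision of Lemma \ref{L:Subdivision}. There are three cases.

If $\theta$ is on the boundary of $\Pi(C_K)$, it lies in exactly one $n$-dimensional cell. The corresponding limit is in $\X_O$ by \eqref{E:SameSide}.

If $\theta$ is interior to an $n$-dimensional cell, that cell gives the only limit in $\X_O$.

Otherwise $\theta$ lies in exactly two $n$-dimensional cells. They give a limit $C(r)$ above $\theta$ and a limit $C(r')$ below it. As $r-r'$ is a multiple of $u$, formula \eqref{E:Plucker} shows that $\gr C(r)=\gr C(r')$. So exactly one of the two limits lies in $\X_O$.

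In every case the limit in $\X_O$ exists and is unique, so $\X_O$ is proper.
\end{proof}

\section{Construction of non-combinatorial compactifications}\label{S:Construction}
We treat two cases together.
\begin{itemize}
\item[(I)] $S=\Spec k$ with $k=\Qbar$, and $f\in\Z[X]$ is irreducible of degree $\ell\geq2$.
\item[(II)] $S=\Spec\Z$ and $k=\Fbar$ with $p\geq5$, and $f\in\Z[X]$ is monic of degree $\ell=2$ and irreducible modulo $p$.
\end{itemize}
For roots $\alpha,\beta\in k$ of $f$, we construct a smoothable graded singularity which remembers $(\alpha,\beta)$ and whose $T$-orbit is open in $W$.

\subsection{A graded singularity}
Choose an integer $M\geq\ell^2$ with $M\geq|f(i)|$ for $0\leq i\leq\ell^2$. In case (II) require also $M\geq p$. Let $G\subset k^2$ be the image of the set
\[
\{(i,j)\in\Z^2\mid |i|,|j|\leq M\}\cup\{(1,\tfrac12)\}.
\]
In $k^2\times k^2$, form the configuration
\[
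Z:=\big((G\cup\{(\alpha,0)\})\times\{0\}\big)\ \cup\ \big(\{0\}\times(G\cup\{(\beta,0)\})\big).
\]
We label its points independently of $(\alpha,\beta)$. Give the coordinates $y_1,y_2,y_1',y_2'$ the weights $3,4,3,4$. For $J\subset Z$, let $A_J$ be the graded ring whose part of degree $d$ is the space of functions on $J$ given by polynomials of weight at most $d$.

Let $\mathcal J$ be the set of subsets of $Z$ which have at least two elements and lie in one of the two planes. Choose distinct primes $m_J>4|Z|$ for $J\in\mathcal J$, and put $h_J:=2^{m_J}-1$. The $h_J$ are pairwise coprime.

Our singularity has a \emph{main} branch for each $a\in Z$, with a coordinate $t$ of degree $1$. It has an \emph{auxiliary} branch for each pair $(J,a)$ with $a\in J\in\mathcal J$, with a coordinate $t$ of degree $1/h_J$. We use these rational degrees throughout; multiplying them by $\prod h_J$ gives the vector $u$. Let $n$ be the number of branches. Define the following homogeneous elements of $\n$.
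\begin{itemize}
\item The element $x$ is $t$ on the main branches and $t^{h_J}$ on the branches $(J,a)$.
\item For each of the four coordinates $y$, of weight $c$, the element $\hat y$ is $y(a)x^c$ on the branches $a$ and $(J,a)$.
\item For $0\leq j<m_J$, the element $\xi_{J,j}$ is $t^{h_J+2^j}$ on the branches $(J,a)$ and zero on all others.
\end{itemize}
Let $N=N(\alpha,\beta)\subset\n$ be the subalgebra they generate, and put $B:=k\oplus N$. The elements $x$ and $\hat y$ generate a copy of $A_Z$.

For fixed $J$, writing $m=m_J$ and $\xi_j=\xi_{J,j}$, we have
\begin{equation}\label{E:Relations}
\xi_j^2=x\,\xi_{j+1}\quad(0\leq j<m-1),\qquad \xi_{m-1}^2=x^2\xi_0.
\end{equation}
Products of $\xi$'s belonging to different $J$ vanish. For nonempty $E\subset\{0,\ldots,m_J-1\}$, put $\xi_{J,E}:=\prod_{j\in E}\xi_{J,j}$. Its degree is $|E|+\sum_{j\in E}2^j/h_J$. If $E$ is the whole set, this degree is $m_J+1$. The remaining degrees, as $J$ and $E$ vary, are not integers and are distinct modulo $\Z$. Comparing degrees and supports, we obtain
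\begin{equation}\label{E:Decomposition}
B=A_Z\oplus\bigoplus_{J\in\mathcal J}\ \bigoplus_{E\neq\emptyset}\xi_{J,E}\,A_J.
\end{equation}
In particular:
\begin{itemize}
\item[(a)] $B_1=kx$ and $B_2=kx^2$.
\item[(b)] $\dim B_{4|Z|}\leq|Z|$.
\item[(c)] For an integer $d\geq0$, only the branches $(J,a)$ contribute to $\n$ in degree $\deg\xi_{J,j}+d$. The part of $B$ in that degree is $\xi_{J,j}(A_J)_d$.
\end{itemize}

The element $\xi_{J,0}\cdots\xi_{J,m_J-1}/x^{m_J+1}$ is the indicator function of the branches $(J,a)$, and $\xi_{J,0}/x=t$ on them. Polynomials separate the points of $Z$. Hence $B[1/x]=\prod k[t^{\pm1}]$, and $N$ has finite codimension $g$ in $\n$. So $N\in W(k)$ for a suitable $D$.

Let $B'$ and $B''$ be the algebras obtained in the same way from the two planes separately. They share the main branch of the origin, on which all generators except $x$ vanish. Thus
\begin{equation}\label{E:Product}
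B=B'\times_{k[x]}B''.
\end{equation}
Changing $\alpha$ replaces $B'$ by a Galois conjugate, and changing $\beta$ does the same to $B''$. So $g$ and $D$ do not depend on $(\alpha,\beta)$.

\begin{lemma}\label{L:Smoothable}
The singularity of $\Spec B$ is smoothable.
\end{lemma}

\begin{proof}
Deformations of the singularities of a curve extend to the whole curve, and smoothable curves form a closed set \cite[\S29]{Ha}. So a singularity is smoothable if it deforms to smoothable ones. Reduced complete intersection curves are smoothable, and so are reduced curves in $\mathbb A^3$ \cite{Sc}. In any characteristic, a smoothing is obtained by adding general affine-linear terms to the equations, or to the entries of the Hilbert--Burch matrix.

Let $\Gamma_J(s)$ be the $k[x,s]$-algebra with generators $\xi_j$ and relations \eqref{E:Relations}, with $x$ replaced by $x-s$. It is free on the squarefree monomials in the $\xi_j$. For fixed $s$, its spectrum is a complete intersection. It is the union of the $x$-axis and the curve $x=s+t^{h_J}$, $\xi_j=t^{h_J+2^j}$, and it is singular only over $x=s$.

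Introduce a parameter $s_J$ for each $J\in\mathcal J$. Glue $\Spec(A_J\otimes_{k[x]}\Gamma_J(s_J))$ to $\Spec A_Z$ along the closed subscheme $\Spec A_J$. The coordinate ring of the result is, as a module, the right side of \eqref{E:Decomposition} tensored with the polynomial ring in the $s_J$. So we have a flat deformation of $B$.

Take the $s_J$ distinct and nonzero. Over $x\neq0$, each $\Spec A_J$ is a disjoint union of copies of the punctured $x$-line, as is $\Spec A_Z$. The only singularities there are those of the $\Gamma_J(s_J)$.

Near $x=0$, the curve is the disjoint union of $\Spec A_Z$ and the curves $\Spec(A_J\otimes_{k[x]}k[t])$, where $x=s_J+t^{h_J}$. The latter are reduced. They lie in $\mathbb A^3$, because $J$ lies in a plane.

Finally, $\Spec A_Z$ consists of two curves in $\mathbb A^3$ glued along their common $x$-axis. Translating one of them along this axis is a flat deformation which separates their singular points.
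\end{proof}

\subsection{The singularity has no graded deformations}
Let $O\subset W$ be the image of the orbit $T_k\cdot N$.

\begin{lemma}\label{L:Isolated}
$O$ is open in $W$.
\end{lemma}

\begin{proof}
The set $O$ is constructible, so it suffices to show that it is stable under generization. Let $\N\in W(R)$ have special fiber in $O$. After translating by $T(R)$, we may assume that its special fiber is $N$. We show that $R$ is a $k$-algebra and that, after a finite extension, $\N$ is a translate of $N\otimes_kR$.

Lift the generators $x,\hat y,\xi_{J,j}$ to homogeneous elements $\tilde x,\tilde y,\tilde\xi_{J,j}$ of $\N$. By Nakayama's lemma, any such lifts generate $\N$.

\emph{Step 1: normalizing $x$ and $\xi$.} By (c), $\N$ has rank one in the degrees of the relations \eqref{E:Relations}. So the lifts satisfy these relations up to scalars in $1+\pi R$. After extracting an $h_J$-th root, we can rescale the $\tilde\xi_{J,j}$ so that the relations hold exactly.

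On each branch $(J,a)$, the element $\tilde t:=\tilde\xi_{J,0}/\tilde x$ is then a unit multiple of $t$. It satisfies $\tilde x=\tilde t^{\,h_J}$ and $\tilde\xi_{J,j}=\tilde t^{\,h_J+2^j}$. Translating by $T(R)$, we may therefore assume $\tilde x=x$ and $\tilde\xi_{J,j}=\xi_{J,j}$. The coefficients of the four elements $\tilde y$ now attach to each branch $a$ or $(J,a)$ a point of $R^4$ lifting $a$.

\emph{Step 2: the branches $a$ and $(J,a)$ give the same point.} Otherwise at least $|Z|+1$ distinct points occur. Any $|Z|+1$ distinct points impose independent conditions on polynomials of degree at most $|Z|$ over $K$. These polynomials have weight at most $4|Z|$. Homogenizing with $x$, we find that $\N_{4|Z|}$ has rank greater than $|Z|$, contrary to (b).

So we have a lift $\tilde Z\subset R^4$ of $Z$. We write $\tilde J$ for the lift of a subset $J$.

\emph{Step 3: equations lift.} Let $J\in\mathcal J$. Multiplying by $\xi_{J,0}$ and using (c), we see that evaluation on $\tilde J$ of the polynomials of weight at most $d$ has rank at most $\dim(A_J)_d$ over $K$. This is its rank over the residue field. Consequently:
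\begin{itemize}
\item[$(\dagger)$] A polynomial of weight at most $d$ which vanishes on $J\in\mathcal J$ lifts to one of weight at most $d$ which vanishes on $\tilde J$.
\end{itemize}

Apply $(\dagger)$ to $y_1',y_2'$ on the first plane, and to $y_1,y_2$ on the second. The resulting polynomials give new lifts $\tilde y$, for which the two halves of $\tilde Z$ lie in the two coordinate planes. In particular, the origin lifts to the origin. We now work in the first plane; the second is treated identically.

\emph{Step 4: the grid is projectively rigid.} By $(\dagger)$ with $d=3$, points on a vertical line lift to points on a vertical line. With $d=4$, collinear points lift to collinear points.

Let $\gamma\in\mathrm{PGL}_3(R)$ carry $(0,0),(2,0),(0,1),(2,1)$ to their lifts. It reduces to the identity. Call a point or a line, given by coordinates in $\Z[1/2]$, \emph{fixed} if the lift of its reduction is its image under $\gamma$. The join of two fixed points with distinct reductions is fixed, and so is the intersection of two fixed lines with distinct reductions.

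Columns $0$ and $2$ are fixed and their lifts are vertical. So $\gamma$ fixes the vertical point at infinity $o$, and any column containing a fixed point is fixed. The point $(1,\frac12)$ is the intersection of the diagonals of our four points. Hence it is fixed, and so is column $1$. Rows $0$ and $1$ are also fixed.

Suppose that rows $j-1$ and $j$ are fixed. The point $(2,j+1)$ lies on the line through $(0,j-1)$ and $(1,j)$. The point $(0,j+1)$ lies on the line through $(2,j-1)$ and $(1,j)$. So both points are fixed, and hence row $j+1$ is fixed. The same argument works downwards, so all rows are fixed. Intersecting them with the fixed line $y_1=y_2$ shows that all columns are fixed. Thus every point of $G$ is fixed.

In case (II), rows $0$ and $p$ consist of the same points of $G$, so they have the same lift. Hence $p=0$ in $R$. In both cases, then, $R$ is a $k$-algebra.

\emph{Step 5: $\gamma$ is linear.} Apply $(\dagger)$ with $d=6$ to $y_2-y_1^2$ and the five points $(i,i^2)$ with $|i|\leq2$. The lift is a combination of $1,y_1,y_2,y_1^2$. It defines a smooth conic tangent to the line at infinity at $o$. This conic shares five points with the image under $\gamma$ of the parabola $y_2=y_1^2$, so it equals that image. As $\gamma$ fixes $o$, it preserves the line at infinity.

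Since $\gamma$ also fixes the origin, it has the form $(y_1,y_2)\mapsto(\lambda y_1,\lambda'y_2+\lambda''y_1)$. We can undo it by rescaling $\tilde y_1,\tilde y_2$ and adding a multiple of $x\tilde y_1$ to $\tilde y_2$. So we may assume that every point of $G$ lifts to itself.

\emph{Step 6: the point $(\alpha,0)$.} It lies on row $0$, so it lifts to a point $(\tilde\alpha,0)$. Apply $(\dagger)$ with $d=3\ell$ to $y_2-f(y_1)$ and the set consisting of $(\alpha,0)$ and the points $(i,f(i))$ with $0\leq i\leq\ell^2$. Let $\Psi$ be the lift.

The polynomial $\Psi(X,f(X))$ has degree at most $\ell^2$ and has $\ell^2+1$ roots, so it vanishes. Hence $\Psi=(y_2-f(y_1))\Psi'$ with $\Psi'\equiv1\pmod\pi$. Evaluating at $(\tilde\alpha,0)$ gives $f(\tilde\alpha)=0$, so $\tilde\alpha=\alpha$.

All the lifted generators now equal the original ones, so $\N=N\otimes_kR$.
\end{proof}

\begin{lemma}\label{L:Distinct}
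If $N(\alpha,\beta)$ and $N(\alpha',\beta')$ lie in the same $T(k)$-orbit, then $(\alpha,\beta)=(\alpha',\beta')$.
\end{lemma}

\begin{proof}
An element of $T$ carrying one to the other preserves the line $kx$, by (a). So it acts by a scalar on the main branches. The parts of degree $3$ therefore agree on the main branches, where they are spanned by the functions $1,y_1,y_1'$ on $Z$. In this space, $y_1$ and $y_1'$ are determined by their values on the two grids. Their values at the two remaining points give $\alpha$ and $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Arithmetic}}
Let $O$ be the image of the orbit of $N(\alpha,\alpha)$. The element $x$ is nonzero on every branch, so by (a) the stabilizer of $N(\alpha,\alpha)$ in $T$ has dimension one. Its weight polytope therefore has dimension $n-1$. Choose $\theta$ in this polytope, lying on no rational affine hyperplane other than $u\cdot w=D$.

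The weight polytopes of the boundary points of the orbit are proper faces, so they do not contain $\theta$. Thus $O$ is closed in $W^\theta$. It is open by Lemma \ref{L:Isolated}, so Proposition \ref{P:Wall} applies to it.

Complete $\Spec B$ by adding a smooth point $t=\infty$ to each branch. Mark all these points, with one exception: on the main branch of the point $(1,0)$ of the first plane, mark $t=1$ instead. Call the result $C(\alpha,\beta)$. By Lemma \ref{L:Smoothable} it lies in $\A$, and every index is free.

On the exceptional branch the new coordinate is $t'=t/(1-t)$. This substitution does not change lowest terms. So the lowest homogeneous parts of the elements of $N(C(\alpha,\beta))$ span $N(\alpha,\beta)$.

The space $N(C(\alpha,\beta))$ is not graded. Indeed, $x=t'-t'^2+\cdots$ on the exceptional branch. If the space were graded, it would equal $N(\alpha,\beta)$ and would contain the element $t'^2$ supported on that branch, contrary to (a).

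Hence $\Pi(C(\alpha,\beta))$ is $n$-dimensional and lies in the half-space $u\cdot w\leq D$. It meets the hyperplane $u\cdot w=D$ in the weight polytope of $N(\alpha,\beta)$. It follows that, for every open, closed and $T$-stable $O'\subset W^\theta$,
\begin{equation}\label{E:Membership}
C(\alpha,\beta)\in\X_{O'}\iff N(\alpha,\beta)\in O'.
\end{equation}
In particular $\X_O$ contains $C(\alpha,\alpha)$, and so is a semistable modular compactification.

\emph{Proof of (1).} For $F=\Q$, take $\overline{\M}_{g,n}$. Otherwise write $F=\Q(\alpha)$ and use case (I). An element $\sigma\in\Gal(\Qbar/\Q)$ carries $\X_O$ to $\X_{\sigma O}$, where $\sigma O$ is the orbit of $N(\sigma\alpha,\sigma\alpha)$. If $\sigma\alpha=\alpha$, these compactifications are equal. Otherwise $C(\alpha,\alpha)\notin\X_{\sigma O}$, by Lemma \ref{L:Distinct} and \eqref{E:Membership}.

\emph{Proof of (2).} Use case (II), and put $\X:=\X_O$ and $\X':=\X_\emptyset$. Since $O$ lies over $p$, these agree over $\Z[1/p]$. In particular $\X'$ contains the generic point of $\M_{g,n}$, so it is nonempty. They differ at $C:=C(\alpha,\alpha)$.

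The $k$-points of $O$ are the $T(k)$-orbits of $N(\alpha,\alpha)$ and $N(\alpha^p,\alpha^p)$. By Lemma \ref{L:Distinct} and \eqref{E:Membership}, the curve $C':=C(\alpha,\alpha^p)$ is not in $\X$.

The curves $C$ and $C'$ have the same dual graph. It remains to show that the function $\rho$ of $C(\alpha,\beta)$ is independent of $\beta$. By \eqref{E:Product}, we have $H^1(\O)=V'\oplus V''$, where $V'$ and $V''$ are the graded quotients $\n/N$ formed from $B'$ and $B''$. A monomial on a branch belonging to only one of the two algebras has its class in the corresponding summand. The monomial $t^j$ on the shared branch has class $(v'_j,v_j'')$, where $v_j''$ has degree $j$.

Conditions on the order of a differential at the distinguished points of a branch say that it annihilates certain polynomials on that branch. Except on the exceptional branch, which belongs to $B'$ only, these polynomials are monomials. So $g-\rho(a)$ is the dimension of a space
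\[
(U'\oplus U'')+\langle(v_j',v_j'')\mid j\in E\rangle.
\]
Here $U'\subset V'$ and $E\subset\Z_{>0}$ do not depend on $\beta$, and $U''\subset V''$ is spanned by a set of monomials which does not depend on $\beta$.

The nonzero images of the $v_j''$ in the graded space $V''/U''$ have distinct degrees, so they are independent. With $E_0:=\{j\in E\mid v_j''\in U''\}$, we get
\[
g-\rho(a)=\dim U''+|E\setminus E_0|+\dim\big(U'+\langle v_j'\mid j\in E_0\rangle\big).
\]
Neither $\dim U''$ nor $E_0$ changes when $B''$ is replaced by its Frobenius conjugate. Hence $\rho_C=\rho_{C'}$. \qed

\end{document}
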